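\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\reduze}{{\tt Reduze}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\diag}{diag}

\title{Sector Relations of Feynman Integrals --\\ A Complete Algorithm in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reduction programs for Feynman integrals identify equivalent sectors by
searching through graphs or momentum routings, or by sorting Symanzik
polynomials of exponential size. This article gives a complete invariant of
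polynomial size. It yields canonical labels for sectors with $t$ propagators,
and generators of all their symmetries, with a search cost of
$\exp((\log t)^{O(1)})$. The problem is shown to be polynomially equivalent to
graph isomorphism. The method covers non-graphical sectors, exceptional
kinematics and generalized propagators. We also extend the lifting of Feynman
parameter permutations to momentum transformations beyond graphs and generic
kinematics, and find a new obstruction for light-like eikonal propagators.
\end{abstract}

\section{Introduction}

Multi-loop amplitudes are usually expressed through master integrals by solving
integration by parts identities~\cite{ibp} with Laporta's
algorithm~\cite{laporta}. Many of the sectors met in such a calculation are
copies of each other, written in different variables. Recognizing the copies
saves their reduction, and the symmetries of the remaining sectors can lower the
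number of master integrals.

The program \reduze\;2 of von Manteuffel and Studerus~\cite{reduze} has two
methods for this task. The fast one computes canonical labels of graphs and runs
through Whitney twists. It needs a graph, and it transforms external momenta
only by crossings. The other one finds all shifts between arbitrary sectors by
a combinatorial search. A widely used alternative is to bring the Symanzik
polynomials into a canonical form, following Pak~\cite{pak},
see~\cite{jahn,feynson,tapir}. The polynomials are expanded first, which already
takes exponential time in the worst case. Other recent programs compare momentum
distributions~\cite{diagen} or worldline graphs~\cite{kalin}. We know of no
subexponential bound for any complete method.

The notion of equivalence has also become wider. Wu and Zhang~\cite{wuzhang}
found relations which need kinematics dependent maps of the external momenta.
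They also gave two sectors with equal Symanzik polynomials which no momentum map
relates. Duhr, Maggio, Semper and Stawinski~\cite{duhr} used matroids to lift
permutations of Feynman parameters to momentum maps. Their setting is that of
Feynman graphs at generic kinematic points, where the Gram matrix is regular and
its off-diagonal entries obey no relations.

This article treats shifts, general momentum maps and parameter permutations by
one method, which needs neither a graph nor generic kinematics. The central
result, theorem~\ref{thm:param}, states that the two Symanzik polynomials carry
exactly the same information as a short list of quantities computed by rational
linear algebra. All three equivalence problems then reduce to the isomorphism of
small colored graphs and are solved in quasi-polynomial time
(theorem~\ref{thm:alg}). A polynomial algorithm exists if and only if one exists
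for graph isomorphism (theorem~\ref{thm:hard}). Further consequences are a
lifting theorem for exceptional kinematics and eikonal propagators
(theorem~\ref{thm:lift}) and a deterministic polynomial time version of Lee's
test for zero sectors.

Some ingredients are known in other fields. Encoding a vector configuration by
an orthogonal projector in order to reach graph isomorphism is a technique from
the study of polyhedra~\cite{bremner} and linear codes~\cite{bardet}.
Isomorphism of graphic matroids is equivalent to graph isomorphism~\cite{rao},
which essentially covers vacuum graphs. Principal minors were used
in~\cite{cggr} to compare determinants like the first Symanzik polynomial for a
fixed numbering of the variables. The main new step here is the treatment of the
second Symanzik polynomial, and with it of masses, external momenta and
generalized propagators.

The results concern the sector identification of~\cite{reduze} and leave its
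distributed linear solver unchanged. They are worst case bounds. We report no
implementation and no timings.

\section{Basic concepts and notations}

\subsection{Propagators and sectors}

Let $K$ be a field of characteristic zero which contains the kinematic
invariants. The independent external momenta $p_1,\ldots,p_m$ span a vector
space $V$ over $K$. Their Gram matrix $(p_a\cdot p_b)$ is an arbitrary symmetric
matrix over $K$. A subspace of $V$ is \emph{regular} if the scalar product is
non-degenerate on it. We do not assume that $V$ is regular unless we say so. The
loop momenta form a column $k=(k_1,\ldots,k_l)^T$, and Lorentz indices are
contracted in all matrix products.

A \emph{sector} $S$ is a set of $t$ inverse propagators, called \emph{lines}.
The \emph{standard} lines $e\in E$ are
\begin{equation}
 D_e=q_e^2-a_e,\qquad q=Ck+r,
\end{equation}
where $C$ is a rational $|E|\times l$ matrix without zero rows. The
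\emph{generalized} lines $j\in J$ are
\begin{equation}
 D_j=k^TA_jk+2v_j^Tk-a_j,
\end{equation}
where $A_j$ is a rational symmetric matrix of rank different from one. The
entries of $r$ and $v_j$ are rational combinations of the $p_a$, and
$a_e,a_j\in K$. A generalized line is \emph{eikonal} with direction $n_j$ if
$A_j=0$ and $v_j=\lambda_jn_j$ for a rational column $\lambda_j$.

The rank condition excludes none of the propagators $1/(q\cdot q'-a)$ allowed
in~\cite{reduze}. If the matrix of such a propagator has rank one, completing
the square shows that it is a multiple of a standard one, and we normalize it
accordingly.

Throughout we assume that $C$ has rank $l$. If this fails and all $A_j$ vanish,
the sector is trivially zero. The assumption therefore only leaves out sectors
whose first Symanzik polynomial would vanish without the lines with $A_j\neq0$.

\emph{Reversing} a standard line means replacing $q_e$ by $-q_e$. It does not
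change $D_e$.

\subsection{Symanzik polynomials}

With parameters $x_e$ and $y_j$ we write
\begin{equation}
 \sum_{e\in E}x_eD_e+\sum_{j\in J}y_jD_j=k^T\cA k+2\cB^Tk+\cC
\end{equation}
and define
\begin{equation}
 \U=\det\cA,\qquad \Phi=\cC-\cB^T\cA^{-1}\cB,\qquad \F=-\U\,\Phi .
\end{equation}
The polynomials $\U$ and $\F$ are homogeneous of degrees $l$ and $l+1$. An
invertible substitution $k\to Mk+Np$ multiplies $\U$ by $(\det M)^2$. It leaves
$\Phi$ unchanged, since $\Phi$ is the stationary value of the quadratic form.

A \emph{basis} is a set $B\subset E$ of $l$ lines whose rows form an invertible
submatrix $C_B$ of $C$. With $x^B=\prod_{b\in B}x_b$, the Cauchy--Binet formula
gives
\begin{equation}\label{eq:cb}
 \U|_{y=0}=\sum_B(\det C_B)^2\,x^B .
\end{equation}

\subsection{Sector relations and symmetries}

Let $S$ and $S'$ be sectors with the same $l$ and $V$, possibly from different
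integral families. A bijection $\sigma$ between their lines is
\begin{itemize}
\item a \emph{momentum relation} if each $D_i$ is turned into $D'_{\sigma(i)}$
by one substitution
\begin{equation}\label{eq:subst}
 k\to Mk+Np,\qquad p_a\to\Lambda p_a,\qquad \det M=\pm1,
\end{equation}
where $\Lambda$ is an isometry of $V$ and all coefficients lie in $K$;
\item a \emph{shift relation} if this is possible with $\Lambda=1$;
\item a \emph{parametric relation} if renaming the parameters by $\sigma$ turns
$\U,\F$ into $\U',\F'$.
\end{itemize}
These are the notions of~\cite{wuzhang,duhr}, of~\cite{reduze} and of~\cite{pak},
respectively. Every momentum relation is parametric. Crossings which preserve
the invariants are special choices of $\Lambda$. Any other crossing can be
applied to the sector beforehand. The relations of a given type from $S$ to
itself form a group of \emph{sector symmetries}.

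Relations map standard lines to standard lines. Indeed, $\U$ has degree one in
each $x_e$, because every standard line lies in a basis. Its degree in $y_j$ is
the rank of $A_j$, because $\cA$ is positive definite at $x_e=1$, $y=0$. When a
given $\sigma$ is examined, we rename the lines of $S'$ so that $\sigma$ is the
identity.

\section{Projector based invariants for sectors}

\subsection{Harmonic routing}

The freedom to shift loop momenta can be fixed without preferring any line, by
expanding around the stationary point $k_*$ of $\sum_e q_e^2$. Put
\begin{equation}
 u=\det C^TC,\qquad L=(C^TC)^{-1}C^T,\qquad \Pi=CL,\qquad k_*=-Lr .
\end{equation}
Here $\Pi$ is the orthogonal projector onto the column space of $C$. In terms of
$z=C(k-k_*)$ we have $k=k_*+Lz$ and
\begin{equation}\label{eq:harm}
 q=z+w_0,\qquad D_j=z^TQ_jz+2w_j^Tz-\alpha_j,
\end{equation}
where
\begin{equation}\label{eq:data}
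 w_0=(1-\Pi)r,\quad Q_j=L^TA_jL,\quad w_j=L^T(A_jk_*+v_j),\quad
 \alpha_j=-D_j(k_*).
\end{equation}
For a graph, $w_0$ is the flow of the external momenta through a network of unit
resistors.

We set $J_0=J\cup\{0\}$, $Q_0=\Pi$ and $\alpha_0=0$. For each $j\in J_0$ there
is then a rational $E\times E$ matrix $Q_j$ and a column of vectors
$w_{je}\in V$, $e\in E$. Reversing lines with signs $\epsilon_e$ multiplies
$(Q_j)_{ef}$ by $\epsilon_e\epsilon_f$ and $w_{je}$ by $\epsilon_e$. All
criteria below contain the conditions
\begin{equation}\label{eq:common}
 u'=u,\qquad a'_e=a_e,\qquad \alpha'_j=\alpha_j,\qquad Q'_j=Q_j
 \qquad(e\in E,\ j\in J_0).
\end{equation}

\subsection{Shift and momentum relations}

\begin{proposition}\label{prop:mom}
The identity is a momentum relation with a given isometry $\Lambda$ if and only
if, after reversing suitable lines of $S'$, \eqref{eq:common} holds and
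$w'_{je}=\Lambda w_{je}$ for all $j\in J_0$, $e\in E$. The loop momenta are then
mapped by
\begin{equation}\label{eq:explicit}
 k\to LC'(k-k'_*)+\Lambda k_* .
\end{equation}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:subst} turns $D_e$ into $D'_e$. Comparing first the
products of two loop momenta and then the mixed products shows that $q_e$ turns
into $\pm q'_e$. Hence $a'_e=a_e$. Reverse lines to make all signs positive.
Then $C'=CM$ and $r'=\Lambda r+CNp$. It follows that $u'=u$, $\Pi'=\Pi$ and
$w'_0=\Lambda w_0$, so $z$ turns into $z'$. The expression for $D_j$ in
\eqref{eq:harm} is unique under the conditions $\Pi Q_j\Pi=Q_j$ and
$\Pi w_j=w_j$, since $D_j$ determines $C^TQ_jC$ and $C^Tw_j$. This gives the
remaining equalities.

Conversely, $\Pi'=\Pi$ implies $C'=CM$ with $M=LC'$, and $u'=u$ implies
$\det M=\pm1$. The substitution \eqref{eq:explicit} turns $z$ into $z'$. By
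\eqref{eq:harm} it matches all lines.
\end{proof}

In the first part, $\det M=\pm1$ was needed only for $u$. All other quantities
are therefore unchanged by any invertible substitution $k\to Mk+Np$.

To decide whether some $\Lambda$ exists we use Witt's extension
theorem~\cite{artin}: if $V$ is regular, every bijective isometry between two
subspaces of $V$ extends to an isometry of $V$. Thus, for regular $V$, two
families of vectors are related by an isometry exactly if they have the same
scalar products and obey the same linear relations.

\subsection{Parametric relations}
\label{sec:param}

Join two standard lines $e,f$ if $(Q_j)_{ef}\neq0$ for some $j\in J_0$. We call
the connected components \emph{blocks}, and write $e\sim f$ for lines in the
same block. For a graph with standard lines only, the blocks are its biconnected
components. For $j,h\in J_0$ define
\begin{equation}\label{eq:W}
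 W_{je,hf}=\begin{cases}
 w_{je}\cdot w_{hf} & \text{if $e\sim f$ and $0\in\{j,h\}$},\\
 w_{je}\cdot w_{hf}+w_{jf}\cdot w_{he} & \text{if $e\sim f$ and $j,h\in J$},\\
 0 & \text{if $e\not\sim f$}.
 \end{cases}
\end{equation}

\begin{theorem}\label{thm:param}
For arbitrary kinematics, $\U'=\U$ and $\F'=\F$ hold if and only if, after
reversing suitable lines of $S'$, \eqref{eq:common} holds and $W'=W$.
\end{theorem}

Without generalized lines, the Symanzik polynomials are thus equivalent to the
number $u$, the masses and the two $t\times t$ matrices $\Pi$ and $W$, up to
reversals.

\begin{proof}[Proof of sufficiency]
Put $X=\diag(x_e)$, $Y=X+\sum_{j\in J}y_jQ_j$ and $w=\sum_{j\in J}y_jw_j$. From
\eqref{eq:harm},
\begin{align}
 \U&=u\,\frac{\det C^TYC}{\det C^TC},\\
 \Phi&=w_0^TXw_0-\sum_ea_ex_e-\sum_j\alpha_jy_j-(Xw_0+w)^TZ\,(Xw_0+w),
\end{align}
with $Z=C(C^TYC)^{-1}C^T$. The ratio of determinants and the matrix $Z$ depend
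on $C$ only through its column space, hence only through $\Pi$. Since $\Pi$ is
block diagonal, this space is spanned by columns which are each supported in one
block. As $Y$ is block diagonal too, so is $Z$. The only scalar products in
$\Phi$ are therefore $w_{0e}\cdot w_{jf}$ and
$w_e\cdot w_f=\frac12\sum_{j,h\in J}y_jy_hW_{je,hf}$ with $e\sim f$.
\end{proof}

For the converse we choose a basis $B$ and use the $q_b$, $b\in B$, as loop
momenta. Then $C=\binom{1}{R}$ and $r=\binom{0}{\bar r}$. In this routing let
$\sum_jy_jD_j=k^TA_yk+2v_y^Tk-a_y$, and define
\begin{equation}
 \Omega=\begin{pmatrix}A_y&R^T\\R&0\end{pmatrix},\qquad
 g=\begin{pmatrix}v_y\\ \bar r\end{pmatrix},\qquad
 \xi_e=\begin{cases}1/x_e& e\in B,\\ -x_e& e\notin B.\end{cases}
\end{equation}
Both $\Omega$ and $g$ are indexed by $E$ and do not depend on $x$. Let
$\Xi=\diag(\xi_e)$ and $H=(\Xi^{-1}+\Omega)^{-1}$, and split $X$ into its parts
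$X_B$ and $\bar X$. Then
\begin{equation}
 \cA=X_B+A_y+R^T\bar XR,\quad \cB=v_y+R^T\bar X\bar r,\quad
 \cC=\bar r^T\bar X\bar r-\sum_ea_ex_e-a_y .
\end{equation}
The matrix $\cA$ is the Schur complement of the lower right part $-\bar X^{-1}$
of $\Xi^{-1}+\Omega$. This gives $\det\cA=x^B\det(1+\Xi\Omega)$ and
$g^THg=-\bar r^T\bar X\bar r+\cB^T\cA^{-1}\cB$. Restoring the Jacobian, we obtain
\begin{align}
 \U&=(\det C_B)^2\,x^B\sum_{I\subset E}\xi^I\det\Omega_I,\label{eq:Uminor}\\
 \Phi&=-\sum_ea_ex_e-a_y-\sum_{e,f}H_{ef}\;g_e\cdot g_f,\label{eq:PhiH}
\end{align}
where $C_B$ refers to the original routing and $\Omega_I$ is the principal
submatrix on $I$.

The \emph{graph} of a symmetric matrix joins two different indices if the
corresponding entry is non-zero.

\begin{lemma}\label{lem:blocks}
The connected components of the graph of $\Omega$ are the blocks.
\end{lemma}

\begin{proof}
Take any partition of $E$. The projector $\Pi$ is block diagonal for it exactly
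if the column space of $C$ is stable under the projections onto the parts.
Column $b$ of $C$ is the only vector of this space whose restriction to $B$ is
the unit vector at $b$. Stability thus means that each column $b$ is supported
in the part containing $b$, that is, $R$ joins no two parts. In that case $C$
and $L$ respect the partition. By $Q_j=L^TA_jL$ and $A_j=C^TQ_jC$, the matrix
$Q_j$ then respects it exactly if $A_j$ does. So $\Omega$ and the family
$(Q_j)_{j\in J_0}$ are block diagonal for the same partitions.
\end{proof}

The next lemma is classical~\cite{engel}. We include its short proof.

\begin{lemma}\label{lem:minors}
If two symmetric matrices over a field of characteristic zero have the same
principal minors, then $\Omega'_{ef}=\epsilon_e\epsilon_f\Omega_{ef}$ for some
signs $\epsilon_e$.
\end{lemma}

\begin{proof}
By the minors of sizes one and two, the diagonals and the graphs agree, and
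$\Omega'_{ef}=\delta_{ef}\Omega_{ef}$ with a sign $\delta_{ef}$ on each edge.
The minor on a chordless cycle is a polynomial in diagonal entries and squared
entries, plus or minus twice the product of the entries along the cycle. The
product of the $\delta_{ef}$ along a chordless cycle is therefore $1$. Splitting
along chords extends this to all cycles. Define $\epsilon_e$ as the product of
the $\delta$ along any path to $e$ from a fixed root of its component.
\end{proof}

The following lemma replaces the assumption of generic kinematics. It shows that
the terms in \eqref{eq:PhiH} cannot compensate each other for any values of the
invariants.

\begin{lemma}\label{lem:indep}
The functions $1$, $x_e$ and $H_{ef}$ of $x$ are linearly independent over
$K(y)$. Here $\{e,f\}$ runs over the unordered pairs with $e\sim f$, including
$e=f$. All other $H_{ef}$ vanish.
\end{lemma}

\begin{proof}
Expand $H=\sum_{n\geq0}(-1)^n\,\Xi(\Omega\Xi)^n$ as a power series in $\xi$.
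Then $H_{ef}$ is the sum, over all walks $e=e_0,e_1,\ldots,e_n=f$, of
\begin{equation}
 (-1)^n\,\Omega_{e_0e_1}\cdots\Omega_{e_{n-1}e_n}\;\xi_{e_0}\cdots\xi_{e_n}.
\end{equation}
By lemma~\ref{lem:blocks} it vanishes for $e\not\sim f$. The functions $1$ and
$x_e$ are the monomials $1$, $\xi_b^{-1}$ for $b\in B$, and $-\xi_f$ for
$f\notin B$. It suffices to find, for each listed $H_{ef}$, a monomial which
occurs in it and in no other function of the list.

For $e\neq f$ take a shortest path from $e$ to $f$ in the graph of $\Omega$, and
the product of the $\xi$ over its vertices. A walk contributing to this monomial
visits each of these vertices once and no others. A shortest path has no chords,
so the walk is the path or its reverse. The monomial thus occurs only in
$H_{ef}=H_{fe}$, and its coefficient there is non-zero.

For $b\in B$, the monomial $\xi_b$ occurs only in $H_{bb}$.

For $f\notin B$ choose $b\in B$ with $R_{fb}\neq0$, which is possible because
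$C$ has no zero row. Since $\Omega_{ff}=0$, the only walk contributing to
$\xi_f^2\xi_b$ is $f,b,f$. This monomial occurs only in $H_{ff}$, with
coefficient $R_{fb}^2$.
\end{proof}

\begin{proof}[Proof of necessity in theorem~\ref{thm:param}]
Evaluating $\U'=\U$ at $x_e=1$, $y=0$ gives $u'=u$. By \eqref{eq:cb}, a basis
$B$ of $S$ is a basis of $S'$ with the same squared determinant. Use the routing
defined by $B$ in both sectors. This does not affect the remaining quantities to
be compared.

By \eqref{eq:Uminor}, $\Omega$ and $\Omega'$ have the same principal minors in
$\mathbb{Q}(y)$. Reversing lines conjugates $\Omega'$ by a diagonal matrix of
signs, so by lemma~\ref{lem:minors} we can arrange $\Omega'=\Omega$. Then $C'=C$
and $A'_j=A_j$. Hence the $Q_j$, the blocks and $H$ agree. Now $\Phi'=\Phi$,
equation \eqref{eq:PhiH} and lemma~\ref{lem:indep} give
\begin{equation}\label{eq:gg}
 a'_e=a_e,\qquad a'_y=a_y,\qquad g'_e\cdot g'_f=g_e\cdot g_f\quad(e\sim f).
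\end{equation}
By \eqref{eq:data},
\begin{equation}
 w_0=(1-\Pi)r,\qquad w=L^T(v_y-A_yLr),\qquad
 \sum_jy_j\alpha_j=a_y+2v_y^TLr-r^TL^TA_yLr .
\end{equation}
All matrices here are common to both sectors and respect the blocks. So $w_{0e}$
and $w_e$ are combinations of the $g_f$ with $f\sim e$, with the same
coefficients in both sectors. Likewise, the last expression contains only scalar
products within blocks. Using \eqref{eq:gg} and comparing coefficients in $y$,
we obtain $W'=W$ and $\alpha'_j=\alpha_j$.
\end{proof}

\subsection{Lifting of parametric relations to momenta}

For a block $\beta$, let $V_\beta\subset V$ be the span of the $w_{je}$ with
$j\in J_0$ and $e\in\beta$.

\begin{theorem}\label{thm:lift}
Let the identity be a parametric relation between sectors $S$ and $S'$ with
standard and eikonal lines. Assume that no two directions in $S$ satisfy
\begin{equation}\label{eq:cone}
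 n_j^2=n_h^2=0,\qquad n_j\cdot n_h\neq0 .
\end{equation}
Then, after reversing suitable lines,
$w'_{je}\cdot w'_{hf}=w_{je}\cdot w_{hf}$ for all $j,h\in J_0$ and $e\sim f$.
If moreover $V$, $V_\beta$ and $V'_\beta$ are regular, an isometry
$\Lambda_\beta$ of $V$ maps all $w_{je}$ with $e\in\beta$ to the $w'_{je}$. For
a sector with a single block, the parametric relation is then a momentum
relation.
\end{theorem}

\begin{proof}
Reverse lines as in theorem~\ref{thm:param}, which settles the products with
$j=0$ or $h=0$. For $j\in J$ we have $w_{je}=\mu_{je}n_j$ with
$\mu_j=L^T\lambda_j$. Fix a block and introduce the linear forms
$\mu_j(\zeta)=\sum_{e\in\beta}\mu_{je}\zeta_e$. We have to show that
\begin{equation}\label{eq:bil}
 (n_j\cdot n_h)\,\mu_j(\zeta)\mu_h(\eta)
 =(n'_j\cdot n'_h)\,\mu'_j(\zeta)\mu'_h(\eta),
\end{equation}
and $W'=W$ gives this for $\eta=\zeta$. If both sides vanish for $\eta=\zeta$,
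each has a vanishing factor, and \eqref{eq:bil} holds. Otherwise
$n_j\cdot n_h\neq0$, and by assumption we may suppose $n_j^2\neq0$. From
$n_j^2\,\mu_j(\zeta)^2=n_j'^2\,\mu'_j(\zeta)^2\neq0$ we get $\mu'_j=c\mu_j$ with
a constant $c$. Cancelling $\mu_j(\zeta)$ in the identity for $\eta=\zeta$ gives
$(n_j\cdot n_h)\mu_h=c\,(n'_j\cdot n'_h)\mu'_h$, and \eqref{eq:bil} follows.

If a family of vectors spans a regular space, its linear relations are the
kernel of its Gram matrix. The two families thus obey the same relations. Witt's
theorem provides $\Lambda_\beta$, and proposition~\ref{prop:mom} gives the last
statement.
\end{proof}

For real Euclidean momenta all the spaces are regular, however special the
invariants are. For real Minkowski momenta it suffices that $V_\beta$ contains a
time-like vector. Then $V$ and $V'_\beta$ contain one as well, and no non-zero
light-like vector is orthogonal to a time-like one.

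The restriction to one block, the regularity of $V_\beta$ and the exclusion of
\eqref{eq:cone} are all needed. The first two obstructions are known. A product
of two bubbles with momenta $p_1,p_2$ and $p_1^2=p_2^2$ has the same polynomials
as the product with momenta $p_1,p_1$, but needs one isometry for each factor,
compare~\cite{duhr}. A massive sunrise with $p^2=0$ has the same polynomials as
the vacuum sunrise~\cite{wuzhang}, although $w_0\neq0=w'_0$.

The third obstruction appears to be new. Let $n^2=\bar n^2=0$ and
$n\cdot\bar n\neq0$, and consider
\begin{equation}
\begin{gathered}
 D_1=k_1^2-a_1,\qquad D_2=k_2^2-a_2,\qquad D_3=(k_1+k_2)^2-a_3,\\
 D_4=2n\cdot k_1-\delta,\qquad D_5=2\bar n\cdot k_2-\delta .
\end{gathered}
\end{equation}
There is one block, and $V_\beta=V$ is regular. The polynomials are
\begin{equation}
\begin{aligned}
 \U&=x_1x_2+x_1x_3+x_2x_3,\\
 \F&=\U\,\big(a_1x_1+a_2x_2+a_3x_3+\delta(y_4+y_5)\big)
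     -2\,n\cdot\bar n\;x_3y_4y_5 .
\end{aligned}
\end{equation}
The exchange of lines $4$ and $5$ alone is a parametric symmetry. A substitution
which fixes $D_1$ sends $k_1$ to $\pm k_1$ and cannot turn $D_4$ into $D_5$. A
search for momentum maps therefore misses this symmetry.

\section{Canonical labeling algorithm}

\subsection{The colored graph of a sector}

For the running time we take the $a_e$, $a_j$ and $p_a\cdot p_b$ to be given as
rational combinations of symbols which are linearly independent over
$\mathbb{Q}$, for example monomials in the independent invariants. All
quantities in \eqref{eq:data} and \eqref{eq:W} are rational or linear in these
symbols. They are found by Gaussian elimination over $\mathbb{Q}$ in time
polynomial in the length of the input. No polynomial GCD is computed.

Write the coordinates of the vectors $w_{je}$ as the rows of a rational matrix,
and let $T$ be the orthogonal projector onto its column space. The kernel of $T$
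is the space of linear relations among the $w_{je}$.

The graph $\Gamma(S)$ has the vertices $(s,j,e)\in\{\pm1\}\times J_0\times E$.
There are $2t$ of them for a sector of standard lines, and at most $(t+1)^2/2$
in general. Each ordered pair of vertices $(s,j,e)$, $(\bar s,h,f)$, equal or
not, receives the color
\begin{equation}\label{eq:color}
 \big(\,[j=0],\ [j=h],\ s\bar s\,[e=f],\ u,\ a_e,\ \alpha_j,\
 s\bar s\,(Q_j)_{ef},\ \tau\,\big).
\end{equation}
A square bracket is $1$ if the statement in it holds and $0$ otherwise. The last
entry depends on the type of relation:
\begin{equation}
 \tau=\begin{cases}
 s\,w_{je} & \text{for shift relations},\\
 \big(s\bar s\;w_{je}\cdot w_{hf},\ s\bar s\,T_{je,hf}\big)
   & \text{for momentum relations},\\
 s\bar s\,W_{je,hf} & \text{for parametric relations}.
 \end{cases}
\end{equation}
For momentum relations we assume in this section that $V$ is regular. Its
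subspaces may be singular.

\begin{lemma}\label{lem:graph}
The color preserving isomorphisms $\Gamma(S)\to\Gamma(S')$ have the form
$(s,j,e)\mapsto(\epsilon_es,\sigma(j),\sigma(e))$ with $\sigma(0)=0$. The
bijections $\sigma$ which occur are exactly the relations of the chosen type.
\end{lemma}

\begin{proof}
By the second and third entries of \eqref{eq:color}, an isomorphism preserves
equality of $j$ and equality of $(s,e)$. It is thus the product of a bijection
on $J_0$ and a bijection on $\{\pm1\}\times E$. The first entry fixes $0$. The
value $-1$ of the third entry pairs $(s,e)$ with $(-s,e)$, so the second
bijection is a signed one. For a map of this form, preserving the next four
entries is equivalent to \eqref{eq:common}, after renaming by $\sigma$ and
reversing by $\epsilon$. Preserving $\tau$ is equivalent to the remaining
condition of proposition~\ref{prop:mom} with $\Lambda=1$, to the same condition
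with some $\Lambda$ by Witt's theorem, and to $W'=W$, respectively.
\end{proof}

\subsection{Performance bounds}

We use two results on graphs with $n$ vertices. A canonical form can be computed
in time $\exp((\log n)^{O(1)})$~\cite{babai}. Explicit isomorphisms and
generators of the automorphism group can be computed with polynomially many
isomorphism tests~\cite{mathon}. Both apply to colored directed graphs by the
usual encoding of polynomial size.

\begin{theorem}\label{thm:alg}
For each of the three types of relations, the following can be computed
deterministically in time polynomial in the input length plus
$\exp((\log t)^{O(1)})$:
\begin{itemize}
\item a label which agrees for two sectors exactly if they are related,
\item a relation between two sectors with equal labels,
\item generators of the full group of sector symmetries.
\end{itemize}
\end{theorem}

\begin{proof}
Construct $\Gamma(S)$, sort the colors which occur, and replace each color by
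its position in the sorted list. The resulting graph has size polynomial in $t$.
The label consists of the list and the canonical form of this graph. Two labels
agree exactly if a color preserving isomorphism exists. All claims now follow
from lemma~\ref{lem:graph}. For the last one, note that
$(\sigma,\epsilon)\mapsto\sigma$ is a surjective group homomorphism.
\end{proof}

No method which expands $\U$ can achieve such a bound. The wheel with $l$ spokes
has $t=2l$ lines. Every non-empty set of spokes can be completed to a spanning
tree by rim edges, so $\U$ has at least $2^{t/2}-1$ terms.

Faster isomorphism tests carry over to the comparison of two sectors. This
includes the bounds $n^{O(\log n)}$ and $n^{o(\log n)}$ announced in the recent
preprints~\cite{gi2026}, on which we do not rely. The next theorem shows that
the dependence on graph isomorphism cannot be avoided. It also treats the search
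for a sector among the subsectors of a larger one, which arises when diagrams
are matched to families~\cite{reduze,tapir}.

\begin{theorem}\label{thm:hard}
For each of the three types of relations:
\begin{itemize}
\item[(a)] Deciding whether two sectors are related is equivalent to graph
isomorphism under polynomial time reductions.
\item[(b)] Deciding whether a sector is related to some subsector of another one
is NP-complete.
\end{itemize}
Both hardness statements hold already for vacuum graphs with equal masses.
\end{theorem}

\begin{proof}
(a) One reduction is lemma~\ref{lem:graph}. The other is the standard one for
graphic matroids, compare~\cite{rao}. Take two non-empty simple graphs with
equal numbers of vertices and of edges. Add to each three vertices adjacent to
all other vertices. The new graphs are $3$-connected. They are isomorphic
exactly if the old ones are, as one sees from their complements. Regard them as
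vacuum graphs with $a_e=1$, the columns of $C$ being fundamental cycles.

An isomorphism relates two integral bases of the cycle lattice and so gives a
shift relation. Conversely, a parametric relation preserves spanning trees by
\eqref{eq:cb}, so the cycle matroids are isomorphic. By Whitney's
theorem~\cite{whitney}, simple $3$-connected graphs with isomorphic cycle
matroids are isomorphic.

(b) A subsector, a bijection and the signs $\epsilon_e$ form a certificate which
lemma~\ref{lem:graph} lets us check in polynomial time. For hardness we use that
the Hamiltonian cycle problem is NP-complete for $3$-connected planar
graphs~\cite{gjt}. Given such a graph on the vertices $0,\ldots,l$, put $k_0=0$
and take one line $(k_i-k_{i'})^2-1$ for each edge $ii'$. This is the vacuum
sector of the dual graph. Let $S_0$ be the sector obtained in the same way from
the cycle $0,1,\ldots,l$, which is the $l$-loop banana.

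A Hamiltonian cycle gives a subsector related to $S_0$ by a permutation of the
$k_i$. Conversely, a subsector parametrically related to $S_0$ has $l+1$ edges,
and by \eqref{eq:cb} any $l$ of them form a spanning tree. These edges form a
Hamiltonian cycle.
\end{proof}

\section{Other applications}

\subsection{Zero sectors}

Lee's criterion~\cite{lee} declares a sector zero if there are constants
$\kappa$ such that $\theta(\U+\F)=\U+\F$, where
$\theta=\sum_e\kappa_ex_e\partial_{x_e}+\sum_j\kappa_jy_j\partial_{y_j}$. It can
be evaluated without expanding the polynomials. In the notation of
section~\ref{sec:param}, put $\omega_e=-\kappa_e$ for $e\in B$ and
$\omega_e=\kappa_e$ otherwise, so that $\theta\xi_e=\omega_e\xi_e$. Let
$\theta_{ef}=\theta+\frac12(\omega_e+\omega_f)$.

\begin{proposition}\label{prop:zero}
Lee's condition on $\kappa$ is equivalent to
\begin{equation}\label{eq:zero}
 \sum_{b\in B}\kappa_b=1,\quad \theta_{ef}\Omega_{ef}=0,\quad
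 \kappa_ea_e=0,\quad \theta a_y=0,\quad \theta_{ef}(g_e\cdot g_f)=0
 \qquad(e\sim f).
\end{equation}
It can be decided in deterministic polynomial time. A sector of standard lines
satisfies it exactly if all $a_e$ and all $w_{0e}\cdot w_{0f}$ vanish in some
block.
\end{proposition}

\begin{proof}
Since $\U$ and $\F$ have different degrees, the condition reads $\theta\U=\U$
and $\theta\Phi=0$. By \eqref{eq:Uminor}, the first equation means
$\sum_b\kappa_b=1$ and $\theta(\xi^I\det\Omega_I)=0$ for all $I$. The sets with
one and two elements give $\theta_{ef}\Omega_{ef}=0$, and this implies the
equation for all $I$. Differentiating the inverse matrix then gives
$\theta H_{ef}=\frac12(\omega_e+\omega_f)H_{ef}$, and so
\begin{equation}
 \theta\Phi=-\sum_e\kappa_ea_ex_e-\theta a_y
 -\sum_{e,f}H_{ef}\,\theta_{ef}(g_e\cdot g_f).
\end{equation}
Lemma~\ref{lem:indep} yields the other equations. They involve polynomials of
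degree at most two in $y$, and each non-zero monomial gives one linear equation
for $\kappa$ with rational coefficients. There are $O(t^4)$ such equations.

For $J=\emptyset$, the second condition says that $\kappa$ is constant on
blocks. The last three say that it vanishes on every block with a non-zero $a_e$
or $r_e\cdot r_f$. Each block meets $B$, so the first condition can be met
exactly if some block is left. Finally, $w_0=(1-\Pi)r$ and $r=w_0-C(w_0)_B$, so
the $r_e$ and the $w_{0e}$ of a block span the same space.
\end{proof}

\subsection{Integrals with numerators}

A momentum relation maps integrals with numerators by substitution. A parametric
relation without a lift can still be used to eliminate a whole sector. We record
the formula, which is an application of the known dimension shifting
technique~\cite{dimshift}. Assume that $V$ is regular, which can be arranged by
adjoining auxiliary momenta, and that all lines carry the prescription $D_i+i0$.

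Let $x$ now stand for all $t$ parameters. For positive indices $\nu$ and a
polynomial $\cN$ in the scalar products, the Schwinger representation is, up to
a factor which depends only on $l$ and the dimension $d$,
\begin{equation}\label{eq:schwinger}
 I_S[\nu;\cN]=(-1)^{|\nu|}\int_0^\infty\prod_i
 \frac{\mathrm{d}x_i\,x_i^{\nu_i-1}}{\Gamma(\nu_i)}\;
 \U^{-d/2}\,e^{\Phi}\,\langle\cN\rangle_S .
\end{equation}
The bracket is evaluated by Wick's rule with mean $-\cA^{-1}\cB$ and covariance
$-\frac12\cA^{-1}$ times the metric. For some $n$ it therefore has the form
$\langle\cN\rangle_S=\U^{-n}\sum_\rho c_\rho x^\rho$, with finitely many
non-zero $c_\rho\in K[d]$.

Let $\Delta$ be the Gram determinant of the parts of the loop momenta orthogonal
to $V$. It is a polynomial in the scalar products. These parts have mean zero in
$d-m$ dimensions, so the moments of the Wishart determinant~\cite{muirhead} give
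\begin{equation}
 \langle\Delta^n\rangle_{S'}=\gamma_n\,\U'^{-n},\qquad
 \gamma_n=(-1)^{ln}\prod_{i=1}^l\Big(\frac{d-m-i+1}{2}\Big)_n,
\end{equation}
with the Pochhammer symbol $(\,\cdot\,)_n$. Both sides are polynomials in $d$,
so this holds for symbolic $d$. If $\U'=\U$ and $\F'=\F$, comparing integrands
in \eqref{eq:schwinger} yields
\begin{equation}\label{eq:numer}
 I_S[\nu;\cN]=\frac1{\gamma_n}\sum_\rho(-1)^{|\rho|}\,c_\rho
 \prod_i(\nu_i)_{\rho_i}\;I_{S'}[\nu+\rho;\Delta^n].
\end{equation}
Once $\Delta$ is written in the inverse propagators of the family of $S'$, the
right hand side contains only integrals of $S'$ and its subsectors.

\section{Usage}

In a reduction program one first discards zero sectors with
proposition~\ref{prop:zero}. Each remaining sector is then labeled independently
of all others, so this step fits a job system like that of~\cite{reduze}. Any
exact canonical labeling program for graphs, for instance~\cite{nauty}, may be
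used. This choice affects the running time bound but not the completeness.

Sectors with equal momentum labels are mapped by \eqref{eq:explicit}, with
$\Lambda$ taken from the constructive proof of Witt's theorem. The parametric
labels reveal the remaining relations. Only these need \eqref{eq:numer}, which
is more expensive because it raises the indices.

\end{document}
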